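\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\title{The Riccati Equations associated with the Exceptional Affine Kac--Moody Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For every simple Lie algebra we give a Riccati system whose solution determines all the currents of the Drinfeld--Sokolov hierarchy by an algebraic projection. We then prove that $G_2^{(1)}$ is the only exceptional affine algebra for which the scalar form of this construction, based on the Fa\`a di Bruno polynomials, exists. For $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$, no flow other than a translation has a nontrivial Lax pair made of a monic scalar pseudodifferential operator and a differential operator.
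\end{abstract}

\section{Introduction}
Since the works of Sato \cite{S}, of Date, Jimbo, Kashiwara and Miwa \cite{DJKM} and of Drinfeld and Sokolov \cite{DS}, soliton equations have been described in two languages. That of the affine Kac--Moody Lie algebras attaches a hierarchy to each such algebra. That of the scalar pseudodifferential operators is more economical, because it encodes a hierarchy in one Laurent series $h$, the generating function of the conserved densities \cite{W,FMP}. The equations read $\partial_th=\partial H$, where $\partial=\partial_x$, and the currents $H$ are combinations of the Fa\`a di Bruno polynomials $h^{(l)}=(\partial+h)^l1$.

Casati, Della Vedova and Ortenzi \cite{CDO} found the Riccati equation of $h$ for $G_2^{(1)}$ and put the flows in this conservation form. Their currents still require the Casimirs of the Poisson pencil, and they left open the problem of computing them from $h$ alone outside type $A$. Casati \cite{C} later solved it for the untwisted classical algebras. Scalar Lax pairs for the classical algebras go back to \cite{DS}. They were completed in type $D$ by Liu, Wu and Zhang \cite{LWZ}, and De Sole, Kac and Valeri extended them to other nilpotent elements and developed their general theory \cite{DKV1,DKV2}. The exceptional hierarchies have been studied by matrix methods (see for example \cite{DLZ,BDY,MNW}). To our knowledge it has remained undecided whether the scalar language applies to them.

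This paper answers both questions. Theorem \ref{thm:currents} computes all the currents, for every simple Lie algebra, from the solution of a Riccati system with values in the Cartan subalgebra. Theorem \ref{thm:main}, our main result, shows that the Fa\`a di Bruno construction is impossible for all the exceptional affine algebras except $G_2^{(1)}$, twisted ones included. It applies to each flow separately and to every vertex of the Dynkin diagram. It assumes nothing about the order, the homogeneity or the Lie theoretic origin of the Lax pair.

The first theorem is a fairly direct development of the idea of Miura, Gardner and Kruskal \cite{MGK}. The second rests on the resonances of small waves, in the spirit of \cite{ZSc} and of the symbolic method \cite{SW,MNW}. The resonant triples are the triangles of roots in the Coxeter plane, known from the fusing rules of affine Toda theory \cite{Do}. The new point is that a scalar Lax pair forces the vertices of all these triangles onto one circle and its centre.

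Section 2 treats the Riccati system. Section 3 constructs the multi-wave solutions of the modified hierarchies, and Section 4 uses them to prove the main theorem.

\section{The Riccati System of a Simple Lie Algebra}
Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, invariant form $(\cdot,\cdot)$, Coxeter number $\kappa$ and exponents $1=m_1\le\dots\le m_r=\kappa-1$. We first recall what we need from \cite{DS,CP}.

Let $B$ be the sum of the simple root vectors and $A$ a lowest root vector. The reduced phase space is a transversal submanifold of operators $\partial+B+\sum_a u_aA_a$, where $A_a$ has height $-m_a$ and $A_r=A$. Let $\cU$ be the algebra of differential polynomials in the $u_a$. Each operator $\partial+B+v$ with $v\in\h$ is gauge equivalent to exactly one of these, which defines the Miura map $u_a=\mu_a(v)$. If $\partial^lv$ has weight $l+1$, then $\mu_a$ is homogeneous of weight $m_a+1$, and its terms without derivatives form a basic invariant $I_a$ of the Weyl group. The reduced Poisson pencil is affine in $\lambda$ and, suitably normalized, satisfies
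\begin{equation}\label{pencil}
P_\lambda=\mu'(v)\circ\partial\circ\mu'(v)^*\qquad\text{whenever }\ \mu_a(v)=u_a+\lambda\delta_{ar},
\end{equation}
where $\mu'$ is the Fr\'echet derivative. A Casimir is an exact one-form $V\in\cU((\lambda^{-1}))^r$ with $P_\lambda V=0$. The flows of the hierarchy are $\partial_tu=P_\lambda V_+$, where $V_+$ is the polynomial part of a Casimir.

Put $\lambda=z^\kappa$ and choose $\eta\in\h$ conjugate to $B+A$, so that $I_a(\eta)=\delta_{ar}$. Since $\eta$ is regular \cite{Ko}, the gradients $\eta_a=\nabla I_a(\eta)$ form a basis of $\h$.

\begin{prop}
The Riccati system
\begin{equation}\label{riccati}
\mu_a(h)=u_a+\lambda\delta_{ar},\qquad a=1,\dots,r,
\end{equation}
has a unique solution $h=z\eta+\sum_{i\ge0}h_iz^{-i}$ with $h_i\in\h\otimes\cU$.
\end{prop}
\begin{pf}
By homogeneity, the coefficient of $z^{m_a-i}$ in $\mu_a(h)$ is $(\eta_a,h_i)$ plus a differential polynomial in $h_0,\dots,h_{i-1}$. So the $h_i$ are determined recursively.
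\end{pf}

Let $\cD=\mu'(h)$. Again by homogeneity,
\begin{equation}\label{adjoint}
\cD^*V=\sum_a z^{m_a}\left(V_a\eta_a+z^{-1}K_aV_a\right),
\end{equation}
where the $K_a$ are differential operators with coefficients in $\h\otimes\cU[[z^{-1}]]$. Hence $\cD^*$ is a bijection from $\cU((z^{-1}))^r$ to $\h\otimes\cU((z^{-1}))$, and likewise $\cD$ is a bijection in the opposite direction. The substitute for the span of the Fa\`a di Bruno polynomials is
$$\cH_+=\cD^*\left(\cU[\lambda]^r\right).$$

\begin{theorem}\label{thm:currents}
Let $1\le a\le r$, $p\ge0$ and $j=m_a+p\kappa$.
\begin{enumerate}
\item There is exactly one $H^{(a,p)}\in\cH_+$ of the form $z^j\eta_a+O(z^{-1})$. It is obtained from $h$ by finitely many algebraic operations and differentiations.
\item The equations $\partial_{a,p}h=\partial H^{(a,p)}$ are equivalent to evolution equations for $u$, and these span the Drinfeld--Sokolov hierarchy of $\g$.
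\end{enumerate}
\end{theorem}
\begin{pf}
By \eqref{pencil}, $P_\lambda=\cD\partial\cD^*$. So $V\in\cU((z^{-1}))^r$ is killed by $P_\lambda$ exactly when $\cD^*V$ has constant coefficients, and such a $V$ is determined by its value at $u=0$. There $h=z\eta$ and $\cD^*V=\sum_b z^{m_b}V_b\eta_b$.

Put $V=(\cD^*)^{-1}(z^j\eta_a)$. Its value at $u=0$ is $\lambda^pe_a$, where $e_a$ is the standard basis vector. The series $V(e^{2\pi i/\kappa}z)$ is also killed by $P_\lambda$ and has the same value at $u=0$. Hence it equals $V$, that is $V\in\cU((\lambda^{-1}))^r$. Varying \eqref{riccati} gives $\cD\,\delta h=\delta u$, so $V$ is the variational derivative of $\int z^j(\eta_a,h)\,dx$. Thus $V$ is a Casimir. All this holds for $p<0$ too, and then $V_+=0$. Comparing values at $u=0$, we see that the polynomial part of any Casimir is a linear combination of those with $p\ge0$.

Since $m_b\le\kappa-1$, formula \eqref{adjoint} gives
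$$H^{(a,p)}:=\cD^*V_+=z^j\eta_a-\cD^*(V-V_+)=z^j\eta_a+O(z^{-1}).$$
The leading term of a nonzero element of $\cH_+$ is $z^l\sum f_b\eta_b$, where $l\ge1$ and the sum is over the $b$ with $l=m_b+p'\kappa$, $p'\ge0$. This proves uniqueness. It also gives the algorithm: start from $\cD^*(\lambda^pe_a)$ and remove the unwanted nonnegative powers of $z$, from the top down, by subtracting terms $\cD^*(f_b\lambda^{p'}e_b)$.

Finally $\partial_tu=\cD\,\partial_th$ and $P_\lambda V_+=\cD\,\partial H^{(a,p)}$. As $\cD$ is injective, the second statement follows.
\end{pf}

\begin{remark}\rm
For $\mathfrak{sl}_2$ we have $h^2+h_x=u+z^2$ and $\cD^*=2h-\partial$. One subtraction gives the familiar KdV current $\cD^*(\lambda-u/2)=(2\lambda-u)h+u_x/2$.
\end{remark}

\section{The Multi-Wave Solutions of the Modified Hierarchies}
In this section $\widehat\g=X_N^{(k)}$ is one of the algebras in the table below, and $\g$ is simple of type $X_N$. We use the principal realization \cite{K,DS}. There is an automorphism $s$ of $\g$ of order $\kappa$, with eigenspaces $\g_j$ for the eigenvalues $\zeta^j$, where $\zeta=e^{2\pi i/\kappa}$. The loop algebra is $\bigoplus_jw^j\g_j$. The cyclic element $\Lambda\in\g_1$ is regular semisimple, and its centralizer $\ft$ is an $s$-stable Cartan subalgebra. The space $\ft\cap\g_j$ is a line if $j$ is an exponent, and is zero otherwise.
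$$
\begin{array}{l|c|l}
\widehat\g&\kappa&\text{exponents modulo }\kappa\\ \hline
F_4^{(1)},\ D_4^{(3)}&12&1,5,7,11\\
E_6^{(1)}&12&1,4,5,7,8,11\\
E_6^{(2)}&18&1,5,7,11,13,17\\
E_7^{(1)}&18&1,5,7,9,11,13,17\\
E_8^{(1)}&30&1,7,11,13,17,19,23,29
\end{array}
$$

Roots are taken with respect to $\ft$, and $e_\gamma$ is a root vector. Every root satisfies $\gamma(\Lambda)\neq0$. The map $\sigma\gamma=\gamma\circ s^{-1}$ is a Coxeter element, twisted if $k>1$ (\cite{Ko}, \cite[\S\S6--7]{Sp}). That is, for a suitable basis of simple roots, $\sigma=\rho_{i_1}\cdots\rho_{i_l}\tau$. Here $\tau$ is the diagram automorphism of order $k$, and there is one simple reflection $\rho_i$ for each $\tau$-orbit, in any order we like.

The modified hierarchy is built on $\mathcal L=\partial-w\Lambda-q$ with $q\in\g_0$. There is a series $T=\exp\sum_{i<0}T_iw^i$, with $T_i\in\g_i$, such that $T^{-1}\mathcal LT-\partial$ has values in $\ft$. Let $M(w)=\sum_{j\ge1}M_jw^j$ be a polynomial with $M_j\in\ft\cap\g_j$. Then $TMT^{-1}$ does not depend on the choice of $T$, and its coefficients are differential polynomials in $q$. The flow of $M$ is \cite{DS}
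\begin{equation}\label{flow}
\left[\partial_t-(TMT^{-1})_{\ge0},\,\mathcal L\right]=0.
\end{equation}
We fix a flow which is not a translation, so that $M_j\ne0$ for some $j\ge2$. We call a root $\alpha$ \emph{dispersive} if $\alpha(M_j)\neq0$ for some $j\ge2$.

Let $\cA$ be the algebra of series $\sum_{d\ge0}f_d$, where $f_d$ is a differential polynomial homogeneous of degree $d$ in $q$. It contains the differential polynomials and the differential functions analytic at $q=0$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Every root is a sum $\alpha+\beta$ of two roots with $\alpha$ dispersive.
\item If $\alpha$ and $\gamma$ lie in different $\sigma$-orbits, some $\sigma^m\gamma$ is the sum of $\alpha$ and a root.
\item There is a root $\alpha$ such that $\alpha+\sigma\alpha$ is a root and $(1+\sigma^{\kappa/3}+\sigma^{2\kappa/3})\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{pf}
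1. Fix a root $\gamma$, and let $Y$ be the span of the roots not orthogonal to it. Suppose $(\alpha,\gamma)\ne0$, $(\delta,\gamma)=0$ and $(\delta,\alpha)\neq0$. The reflection of $\alpha$ in $\delta$ is not orthogonal to $\gamma$, so $\delta\in Y$. Thus every root lies in $Y$ or in $Y^\perp$, and $Y=\ft^*$ by irreducibility. If $(\alpha,\gamma)>0$ and $\alpha\ne\gamma$, then $\gamma-\alpha$ is a root. Hence the roots occurring as summands of $\gamma$ span $\ft^*$, and one of them is dispersive.

2. The real function $m\mapsto(\sigma^m\gamma,\alpha)$ has mean zero, since $\ft\cap\g_0=0$. One of its Fourier coefficients is a nonzero multiple of $\alpha(\Lambda)\overline{\gamma(\Lambda)}$. So it takes a positive value, and then $\sigma^m\gamma-\alpha$ is a root.

3. Choose a $\tau$-fixed node $a$ having a single neighbour $b$ among $i_1,\dots,i_l$, with $\rho_b\alpha_a=\alpha_a+\alpha_b$. In Bourbaki's numbering take $a=1$ in the untwisted cases and $a=2$ in the twisted ones. Put $\rho_a$ last, so that $\sigma=\pi\rho_b\pi'\rho_a\tau$ with $\pi$ and $\pi'$ fixing $\alpha_a$. Then $\alpha_a+\sigma\alpha_a=-\pi\alpha_b$ is a root.

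The operator $1+\sigma^{\kappa/3}+\sigma^{2\kappa/3}$ vanishes on the eigenspaces whose exponent is prime to $3$. This leaves only the eigenvalue $-1$ of $E_7$. For $\sigma=\rho_2\rho_3\rho_5\rho_7\rho_4\rho_6\rho_1$ the eigenvector is $\alpha_2-\alpha_5+\alpha_7$, which is orthogonal to $\alpha_1$.
\end{pf}

A \emph{wave} is a pair $(\gamma,w)$ made of a root and a parameter. Its wave number and frequency are $k=\gamma(\Lambda)w$ and $\omega=\gamma(M(w))$. Given waves $(\gamma_a,w_a)$, $a=1,\dots,d$, with independent parameters, let
$$\mathcal R=\C(w_1,\dots,w_d)[\epsilon_1,\dots,\epsilon_d]/(\epsilon_a^2),\qquad \partial\epsilon_a=k_a\epsilon_a,\quad\partial_t\epsilon_a=\omega_a\epsilon_a.$$
For $S\subset\{1,\dots,d\}$ put $\epsilon_S=\prod_{a\in S}\epsilon_a$, $k_S=\sum_{a\in S}k_a$ and $\omega_S=\sum_{a\in S}\omega_a$.

\begin{prop}\label{prop:waves}
There is a homomorphism $\cA\to\mathcal R$, $f\mapsto\sum_Sf_S\epsilon_S$, which commutes with $\partial$ and $\partial_t$ and has the following properties.
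\begin{enumerate}
\item $f_\emptyset=f|_{q=0}$. The function $f_S$ depends only on the ordered list of waves in $S$, and its denominator divides a product of factors $w_a^\kappa-w_b^\kappa$ with $a\ne b$ in $S$.
\item If the lowest degree occurring in $f$ is $d$, then $f_S=0$ for $|S|<d$, and $f_S\neq0$ for some list of $d$ waves.
\item Let $\gamma_1+\gamma_2$ be a root and $S\supset\{1,2\}$. Then $f_S$ has at most a simple pole on $w_2=w_1$, with residue $cw_1f_{S'}$. Here $S'$ is obtained by replacing the first two waves with $(\gamma_1+\gamma_2,w_1)$, and $[e_{\gamma_1},e_{\gamma_2}]=c\,e_{\gamma_1+\gamma_2}$, so $c\ne0$.
\item The single waves $(\gamma,w)$ and $(\sigma\gamma,\zeta w)$ give the same $f_{\{1\}}$, up to a nonzero factor.
\end{enumerate}
\end{prop}
\begin{pf}
We use the dressing method \cite{ZSh} in infinitesimal form. For $X\in\g\otimes\mathcal R$ let
$$\Pi_a(X)=\sum_{m\bmod\kappa}\frac{\zeta^mw_a}{w-\zeta^mw_a}\,s^mX=\kappa\sum_{i\ge1}\Big(\frac{w_a}{w}\Big)^iX_{-i},$$
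where $X_{-i}$ is the component in $\g_{-i}$. In the adjoint group define $\Gamma_0=1$ and
$$X^a=\epsilon_a\,\Gamma_{a-1}(w_a)\,e_{\gamma_a},\qquad\Gamma_a=\exp\left(\Pi_a(X^a)\right)\Gamma_{a-1}.$$

Suppose that $\Gamma_{a-1}$ conjugates $\partial-w\Lambda$ and $\partial_t-M$ into $\partial-U$ and $\partial_t-N$, with $U$ and $N$ polynomial in $w$. At $w=w_a$ the element $\epsilon_ae_{\gamma_a}$ commutes with the first two operators, so $X^a$ commutes with the last two. Write $\Pi=\Pi_a(X^a)$. Since $\epsilon_a^2=0$, conjugation by $\exp\Pi$ adds $\partial\Pi-[U,\Pi]$ to $U$ and $\partial_t\Pi-[N,\Pi]$ to $N$. These terms have no residue at $w=w_a$, nor by equivariance at $\zeta^mw_a$. So they are polynomial. After $d$ steps, expansion at $w=\infty$ gives $U=w\Lambda+q$ and $N=(\Gamma_dM\Gamma_d^{-1})_{\ge0}$, where
$$q=-\kappa\sum_aw_a[\Lambda,X^a]_0 .$$
We may take $T=\Gamma_d$, so $q$ solves \eqref{flow}. Evaluation at this nilpotent $q$ is the required homomorphism. Statement 1 is clear, because setting $\epsilon_a=0$ deletes the $a$-th step.

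The part of $q$ linear in the $\epsilon_a$ is $-\kappa\sum_a k_a(e_{\gamma_a})_0\,\epsilon_a$. This gives statement 4. The vectors $(e_\gamma)_0$ span $\g_0$, because $\ft\cap\g_0=0$. For $|S|=d$, the function $f_S$ is the symmetrized symbol of $f_d$ evaluated on these vectors and on the independent variables $k_a$. This gives statement 2.

The only source of a pole on $w_2=w_1$ is the term
$$\epsilon_1\epsilon_2\,\frac{w_1}{w_2-w_1}\,[e_{\gamma_1},e_{\gamma_2}]$$
of $X^2$. It contains $\epsilon_1\epsilon_2$, so it enters linearly and multiplies only terms free of $\epsilon_1$ and $\epsilon_2$. At $w_2=w_1$ the product $\epsilon_1\epsilon_2$ has the wave number and frequency of $(\gamma_1+\gamma_2,w_1)$. This gives statement 3.
\end{pf}

\section{The Fa\`a di Bruno Technique}
We can now say precisely what it means to extend the scalar construction.

\begin{defi}\rm
A \emph{Fa\`a di Bruno representation} of a flow $\partial_t$ is a pair
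$$h=z+\sum_{i\ge0}h_iz^{-i},\qquad H=\sum_{l=0}^nb_lh^{(l)},\qquad h_i,b_l\in\cA,$$
such that $\partial_th=\partial H$. It is \emph{trivial} if $h_i\in\C$ for all $i\ge1$.
\end{defi}

Every scalar Lax pair yields such a representation, as is well known \cite{W,FMP}. Let $\partial_tL=[Q,L]$, where $L$ is a monic pseudodifferential operator of positive order and $Q=\sum b_l\partial^l$ is a differential operator. Taking a root, assume that $L$ has order one. Identify $\sum a_iL^i$ with $\sum a_iz^i$, and let $h$ and $H$ correspond to $\partial$ and $Q$. The commuting maps $X\mapsto\partial\circ X$ and $X\mapsto\partial_tX+XQ$ become $\partial+h$ and $\partial_t+H$. Hence $H=\sum b_lh^{(l)}$ and $\partial_th=\partial H$. Triviality means that $L$ is a series in $\partial-h_0$ with constant coefficients.

For the classical affine algebras, nontrivial representations come from the Lax pairs of \cite{DS}; see also \cite{C}. They exist for $G_2^{(1)}$ too, by the reduction anticipated at the end of \cite{CDO}. Indeed its elements $B$ and $A$ are also a principal nilpotent and a lowest root vector of $\mathfrak{so}_7$, and the dressing can be done inside $G_2$. So its flows are restrictions of the flows of $B_3^{(1)}$ of order $j\equiv\pm1\pmod 6$, and they inherit the representation of the latter. This remains nontrivial, since $h_1$ is a nonzero multiple of the first field \cite{CDO}. There are no other cases.

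\begin{theorem}\label{thm:main}
Let $\widehat\g$ be one of $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$, $D_4^{(3)}$. Let $\partial_t$ be any flow, other than a translation, of its modified hierarchy or of the KdV hierarchy of any vertex. Then every Fa\`a di Bruno representation of $\partial_t$ is trivial.

In particular, let $L$ be a monic scalar pseudodifferential operator of positive order and $Q$ a differential operator, both over $\cA$, with $\partial_tL=[Q,L]$. Then $L$ is a series with constant coefficients in $\partial-h_0$, for some $h_0\in\cA$.

Consequently an affine algebra has a flow, other than a translation, with a nontrivial representation if and only if it is classical or $G_2^{(1)}$.
\end{theorem}

The Miura map embeds the differential polynomials of each KdV hierarchy in $\cA$ and intertwines the flows \cite{DS}. So it suffices to treat the modified hierarchy. From now on we assume that $(h,H)$ is a nontrivial representation, and we seek a contradiction.

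Subtract from $h$ and $H$ their coefficients of $z^0$. This preserves the equation and the span of the Fa\`a di Bruno polynomials. Then take $h|_{q=0}$ as the new variable $z$. Now $h-z$ is nonzero, is $O(z^{-1})$, and vanishes at $q=0$. From $\partial H=\partial_th$ we get $H=\phi(z)+O(z^{-1})$ with $\phi\in\C[z]$. Let $n=\deg\phi$, and rescale $t$ so that $\phi$ is monic if $n\geq1$. Since $h^{(l)}=z^l+O(z^{l-2})$,
$$\sum_lb_l\partial^l=\phi(\partial)+Q'(\partial).$$
Here $Q'$ has order at most $n-2$, and its coefficients are differential polynomials in the $h_i$ without constant term. We write $Q_S(z)$ for the coefficient of $\epsilon_S$ in the polynomial $Q'(z)$.

On a multi-wave solution the equation $\partial_th=\partial H$ reads $\omega_Sh_S=k_SH_S$. Define
\begin{equation}\label{W}
W=\exp\sum_{S\neq\emptyset}\frac{h_S}{k_S}\,\epsilon_S=\sum_SW_S\epsilon_S .
\end{equation}
Then $W_\emptyset=1$ and $W_S=O(z^{-1})$ otherwise. Moreover $(\partial+z)W=hW$ and $(\partial_t+\phi(z))W=HW=\sum b_l(\partial+z)^lW$. The coefficient of $\epsilon_S$ in the last equation is
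\begin{equation}\label{rec}
D_SW_S=\sum_{\emptyset\ne J\subset S}Q_J(z+k_{S\setminus J})\,W_{S\setminus J},\qquad D_S(z)=\phi(z)+\omega_S-\phi(z+k_S).
\end{equation}

By \eqref{W}, statement 3 of Proposition \ref{prop:waves} holds for each Laurent coefficient of $W_S$. It has the following consequence, which we call \emph{fusion}. Let $\Delta(z)$ be a polynomial whose coefficients have no pole on $w_2=w_1$. If $\Delta W_S$ is a polynomial in $z$, then so is $\Delta|_{w_2=w_1}W_{S'}$.

\begin{lemma}\label{lem:local}
Let $S$ consist of at least three waves, one of them with a dispersive root. Then the Laurent coefficients of $W_S$ have no pole on the hyperplane $k_S=0$. If $\Delta$ and $\Delta D_SW_S$ are polynomials in $z$, so is $\Delta W_S$.
\end{lemma}
\begin{pf}
Let $\cO$ be the local ring of the hyperplane, a discrete valuation ring with uniformizer $k_S$. Since $|S|\ge3$, the elements $w_a^\kappa-w_b^\kappa$ and $k_J$, $\emptyset\ne J\subsetneq S$, are units. So is $\omega_S$. Indeed, eliminate the dispersive variable $k_a$ on the hyperplane. The mixed derivative of $\omega_S$ in two of the other variables is then $d^2\omega_a/dk_a^2\neq0$. As $h_S/k_S=H_S/\omega_S$, formula \eqref{W} gives $W_S\in\cO[[z^{-1}]]$.

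We may assume $\Delta\in\cO[z]$. Let $F$ be the part of $\Delta W_S$ with negative powers of $z$, so that $D_SF$ is a polynomial. If $F\ne0$, divide it by the highest possible power of $k_S$ and reduce modulo $k_S$. Since $D_S\equiv\omega_S$, we obtain a nonzero polynomial in $z$ which has only negative powers. This is absurd.
\end{pf}

For a single wave $(\gamma,w)$ we write $W_\gamma(z,w)$ and $D_\gamma(z,w)$. We call $\gamma$ \emph{visible} if $W_\gamma\ne0$. By Proposition \ref{prop:waves}.4, this property is invariant under $\sigma$.

\begin{prop}\label{prop:visible}
We have $n\ge2$, and some root is visible.
\end{prop}
\begin{pf}
Let $d\ge1$ be the lowest degree occurring in $h-z$. Then $W_J=Q_J=0$ for $0<|J|<d$, and $W_{S'}\ne0$ for some list $S'$ of $d$ waves. Split its first root as in Lemma \ref{lem:roots}.1. This gives a list $S$ of $d+1$ waves containing a dispersive root, and $W_S\neq0$ because its residue is nonzero.

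If $n\le1$, then $Q'=0$ and $D_S\ne0$, so \eqref{rec} gives $W_S=0$. If $d\ge2$, then \eqref{rec} reduces to $D_SW_S=Q_S$. By Lemma \ref{lem:local}, $W_S$ is then a polynomial, hence zero. Therefore $n\ge2$ and $d=1$.
\end{pf}

Thus $D_S$ has degree $n-1\ge1$ in $z$. By induction on \eqref{rec}, $W_S\prod_{\emptyset\ne J\subset S}D_J$ is a polynomial in $z$. So $W_S$ is rational in $z$, and its poles are algebraic functions of the parameters. Call a root $\gamma$ \emph{degenerate} if $D_\gamma$ has a zero $p(w)$ such that $p$ or $p+k$ is constant. For two waves, \eqref{rec} becomes $D_1W_1=Q_1$, $D_2W_2=Q_2$ and
\begin{equation}\label{two}
D_{12}W_{12}=Q_{12}+Q_1(z+k_2)W_2(z)+Q_2(z+k_1)W_1(z).
\end{equation}

\begin{lemma}\label{lem:two}
Consider any two waves $(\gamma,w_1)$ and $(\delta,w_2)$.
\begin{enumerate}
\item The Laurent coefficients of $W_{12}$ are holomorphic where $w_1w_2(w_1^\kappa-w_2^\kappa)\ne0$.
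\item Suppose that a zero $p$ of $D_{12}$ is a pole of $W_{12}$ or a zero of $D_1D_2$. Then $p+k_1$ or $p+k_2$ is constant, and both $\gamma$ and $\delta$ are degenerate.
\end{enumerate}
\end{lemma}
\begin{pf}
Write $\gamma=\alpha+\beta$ with $\alpha$ dispersive. Apply Lemma \ref{lem:local} to the list $S$ of the waves $(\alpha,w_1)$, $(\beta,w')$, $(\delta,w_2)$, and take the residue on $w'=w_1$.

1. The residue shows that, apart from the stated factors, the denominators can contain only $\alpha(\Lambda)w_1+k_2$ and $\beta(\Lambda)w_1+k_2$. Formula \eqref{W} shows that they can contain only $\gamma(\Lambda)w_1+k_2$. This last form is proportional to neither of the other two.

2. Use Lemma \ref{lem:local} and fusion with $\Delta=\prod_{\emptyset\neq J\subsetneq S}D_J$. Every pole of $W_{12}$ is then a zero of one of
$$D_\alpha,\quad D_\beta,\quad D_\gamma=D_1,\quad D_\delta=D_2,\quad D_{\alpha\delta},\quad D_{\beta\delta},$$
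where $\alpha,\beta,\gamma$ carry the parameter $w_1$. So let $p$ be a common zero of $D_{12}$ and of one of these. In the first three cases $p+k_1$ depends only on $w_1$. In the fourth, $p+k_2$ depends only on $w_2$. In the fifth, the identity
$$D_{12}(z)=D_{\alpha\delta}(z)+D_\beta\big(z+\alpha(\Lambda)w_1+k_2\big)$$
shows that $p+k_2$ depends only on $w_1$. The sixth case is similar.

Hence $p+k_1$ or $p+k_2$ depends on a single variable. By symmetry let it be $f=p+k_1$. The equation $D_{12}(p)=0$ reads
$$\phi(f+k_2)-\phi(f-k_1)=\omega_1+\omega_2 .$$
Apply $\partial_{w_1}\partial_{w_2}$. We get $\phi''(f+k_2)f'=0$ if $f=f(w_1)$, and $\phi''(f-k_1)f'=0$ if $f=f(w_2)$. In both cases the argument of $\phi''\not\equiv0$ is not constant, so $f$ is constant. Setting $w_1=0$ gives $D_2(f)=0$, and setting $w_2=0$ gives $D_1(f-k_1)=0$. So both roots are degenerate.
\end{pf}

\begin{prop}\label{prop:chain}
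Let $\gamma=\alpha+\beta$ and let $p(w)$ be a pole of $W_\gamma$. Then one of the following holds:
\begin{itemize}
\item[(a)] $p$ is a pole of $W_\alpha$ or of $W_\beta$;
\item[(b)] $\alpha$ and $\beta$ are degenerate, and $p+\alpha(\Lambda)w$ or $p+\beta(\Lambda)w$ is constant.
\end{itemize}
If $\alpha$ is not visible, then (b) holds. Every nondegenerate root is visible.
\end{prop}
\begin{pf}
Take the waves $(\alpha,w_1)$ and $(\beta,w_2)$. By \eqref{two} and Lemma \ref{lem:two}, a pole of $W_{12}$ is either a pole of $W_1$ or $W_2$, or has the form $\mathrm{const}-k_1$ or $\mathrm{const}-k_2$ with both roots degenerate. If $W_1=0$, then $Q_1=0$ and the right side of \eqref{two} is a polynomial, so only poles of the second kind occur. Fusion gives the first two claims.

If $\alpha$ is not visible, Proposition \ref{prop:visible} and Lemma \ref{lem:roots}.2 give a visible root $\gamma=\alpha+\beta$. The function $W_\gamma$ is nonzero and vanishes at infinity, so it has a pole. By (b), $\alpha$ is degenerate.
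\end{pf}

The next proposition is the heart of the proof. It says that two waves can be chained out of resonance only if they can also be chained in the opposite order. Here the parameters take numerical values.

\begin{prop}\label{prop:par}
Let $\gamma$ and $\delta$ be roots, not both degenerate. Let $|w_1|$ and $|w_2|$ be sufficiently large, with $w_1^\kappa\neq w_2^\kappa$. Suppose that $p$ is a pole of $W_\gamma(\cdot,w_1)$ and $p+k_1$ is a pole of $W_\delta(\cdot,w_2)$. Then $p$ is a pole of $W_\delta(\cdot,w_2)$ and $p+k_2$ is a pole of $W_\gamma(\cdot,w_1)$.
\end{prop}
\begin{pf}
First let the parameters be generic. A common zero of $D_1$ and $D_2$ would be constant, making both roots degenerate. So by Lemma \ref{lem:two} the polynomials $D_1,D_2,D_{12}$ are pairwise coprime, and $D_1D_2W_{12}$ is a polynomial in $z$. Its coefficients are holomorphic where $w_1w_2(w_1^\kappa-w_2^\kappa)\neq0$. From \eqref{two} and $D_{12}(z)=D_1(z)+D_2(z+k_1)$ we get
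$$D_{12}\big(W_{12}-W_1(z)W_2(z+k_1)\big)=Q_{12}+Q_1(z+k_2)W_2(z)-Q_1(z)W_2(z+k_1).$$
The right side is regular at the zeros of $D_1$. Hence at these zeros $W_{12}$ has the same principal parts as $W_1(z)W_2(z+k_1)$. Symmetrically, at the zeros of $D_2$ it has those of $W_2(z)W_1(z+k_2)$.

Now fix $w_1,w_2$ as in the statement. For large parameters, the reduced numerator and denominator of $W_\gamma$ stay coprime, and likewise for $W_\delta$. For large fixed $w_1$, the polynomials $D_1,D_2,D_{12}$ stay pairwise coprime when the second parameter is a generic $v$ near $w_2$. Let $m$ be the order of the pole $p$ of $W_\gamma(\cdot,w_1)$, and $c\neq0$ its leading coefficient. Integrating over a small fixed circle around $p$, we find
\begin{multline*}
\frac1{2\pi i}\oint(z-p)^{m-1}W_{12}(z,w_1,v)\,dz=c\,W_\delta(p+k_1,v)\\
+\sum_{p'}\mathop{\rm res}_{z=p'}\,(z-p)^{m-1}W_\delta(z,v)\,W_\gamma\big(z+\delta(\Lambda)v,w_1\big),
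\end{multline*}
where $p'$ runs over the poles of $W_\delta(\cdot,v)$ inside the circle.

As $v\to w_2$ the left side is bounded, while the first term on the right is unbounded. So the sum is unbounded. If $p$ were not a pole of $W_\delta(\cdot,w_2)$, the sum would be empty. If $p+k_2$ were not a pole of $W_\gamma(\cdot,w_1)$, the sum would be the integral over the circle of a bounded function. Both are impossible.
\end{pf}

\begin{lemma}
For every root $\gamma$, the polynomial $\omega=\gamma(M(w))$ has degree at most $n$.
\end{lemma}
\begin{pf}
Let $j=\deg\omega>n$. A degenerate root has $\deg\omega=n$, so $\gamma$ is nondegenerate and hence visible. As $w\to\infty$, the zeros of $D_\gamma$ are asymptotic to the $n-1$ distinct solutions of $nkz^{n-1}=\omega$. They grow like $w^e$ with $e=(j-1)/(n-1)>1$, and the ratio of two different zeros stays away from $1$.

Let $p(w)$ be a pole of $W_\gamma$, expanded as a Puiseux series at infinity. Since $k_1=o(p(w_1))$, the equation $p(w_2)=p(w_1)+k_1$ has a solution with $w_2/w_1\to1$. As $w_2\neq w_1$, we have $w_2^\kappa\ne w_1^\kappa$ for large $w_1$. By Proposition \ref{prop:par} with $\delta=\gamma$, both $p(w_1)$ and $p(w_1)+k_1$ are zeros of $D_\gamma(\cdot,w_2)$. Their ratio tends to $1$, a contradiction.
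\end{pf}

It follows that every zero of $D_\gamma$ is a Puiseux series $yw+o(w)$, where
\begin{equation}\label{slope}
(y+\gamma(\Lambda))^n-y^n=\gamma(M_n).
\end{equation}
If this zero is a pole of $W_\gamma$, we put $y^+=y+\gamma(\Lambda)$ and call $(y,y^+)$ an \emph{arrow} of $\gamma$, with \emph{tail} $y$ and \emph{head} $y^+$. A visible root has a finite nonempty set of arrows. Proposition \ref{prop:par} gives the following rule.

\medskip\noindent
$(\star)$ \emph{Let $(y,y^+)$ and $(\xi,\xi^+)$ be arrows of roots $\gamma$ and $\delta$, not both degenerate. If $y^+\xi\neq0$ and $|y^+|\ne|\xi|$, then $\xi y/y^+$ is a tail of $\delta$ and $y^+\xi^+/\xi$ is a head of $\gamma$.}

\medskip\noindent
Indeed, let $p$ and $\tilde p$ be the corresponding poles. Since $y^+\xi\ne0$, we can solve $\tilde p(w_2)=p(w_1)+k_1$ with $w_2/w_1\to y^+/\xi$ as $w_1\to\infty$. This limit does not have modulus one, so the proposition applies. The two numbers in $(\star)$ are the limits of $p(w_1)/w_2$ and of $(p(w_1)+k_1+k_2)/w_1$.

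\begin{prop}\label{prop:circle}
There is $R>0$ such that every nonzero tail or head, of every root, has modulus $R$.
\end{prop}
\begin{pf}
Take $\alpha$ as in Lemma \ref{lem:roots}.3. The roots $\alpha$ and $\alpha+\sigma\alpha$ cannot both satisfy $|\gamma(M_n)|=|\gamma(\Lambda)|^n$, because $|1+\zeta^n|\le2<|1+\zeta|^n$. Let $\delta$ be one which does not. By \eqref{slope}, $\delta$ is nondegenerate and none of its tails or heads is zero. It is visible by Proposition \ref{prop:chain}.

Let $(y,y^+)$ be an arrow of $\delta$. If $|y|<|y^+|$, choose a tail $\xi$ of $\delta$ of least modulus. Then $|\xi|<|y^+|$, and $(\star)$ gives a tail of smaller modulus. If $|y|>|y^+|$, a tail of greatest modulus gives a contradiction in the same way. So $|y|=|y^+|$.

The tails of $\delta$ therefore lie on the line $|y|=|y+\delta(\Lambda)|$, which misses the origin. The heads lie on the opposite line. A finite nonempty subset of such a line cannot be mapped into itself by multiplication by a number $\theta\neq1$, since its barycentre is nonzero. We use this three times.

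First, let $(y,y^+)$ be an arrow of $\delta$, and suppose that $\delta$ has a tail of modulus $R'\neq|y^+|$. By $(\star)$, multiplication by $y/y^+$ preserves the set of its tails of modulus $R'$, which is impossible. So all tails and heads of $\delta$ have the same modulus $R$.

Next, let $(y,y^+)$ be an arrow of any root, with $y^+\ne0$ and $|y^+|\ne R$. By $(\star)$, multiplication by $y/y^+$ maps the set of tails of $\delta$ into itself, which is impossible.

Finally, let $y\neq0$ and $|y|\ne R$. By $(\star)$ with the two roots exchanged, multiplication by $y^+/y$ maps the set of heads of $\delta$ into itself, which is impossible.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
We claim that
\begin{equation}\label{mass}
(1+\sigma^{\kappa/3}+\sigma^{2\kappa/3})\gamma=0\quad\Longrightarrow\quad|\gamma(\Lambda)|\in\{R,\sqrt3\,R\}.
\end{equation}

Suppose that $\gamma$ is visible, with an arrow $(y,y^+)$. Write $\gamma=\alpha+\beta$ with $\alpha=-\sigma^{\kappa/3}\gamma$ and $\beta=-\sigma^{2\kappa/3}\gamma$. By Proposition \ref{prop:chain}, one of the points $y+\alpha(\Lambda)$, $y+\beta(\Lambda)$ is a head or is zero. Together with $y$ and $y^+$ it forms an equilateral triangle of side $|\gamma(\Lambda)|$. By Proposition \ref{prop:circle}, each vertex lies on the circle of radius $R$ or at its centre. The side is $R$ if one vertex is the centre, and $\sqrt3R$ otherwise.

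Suppose that $\gamma$ is not visible. By Lemma \ref{lem:roots}.2 there is a visible root $\gamma+\beta$, with an arrow $(y,y^+)$. By Proposition \ref{prop:chain}(b), either $y=-\gamma(\Lambda)$, or $y=-\beta(\Lambda)$ and then $y^+=\gamma(\Lambda)$. In both cases $|\gamma(\Lambda)|=R$. This proves \eqref{mass}.

Now apply \eqref{mass} to the roots $\alpha$ and $\alpha+\sigma\alpha$ of Lemma \ref{lem:roots}.3. It gives
$$2\cos\frac\pi\kappa=\frac{|(\alpha+\sigma\alpha)(\Lambda)|}{|\alpha(\Lambda)|}\le\sqrt3 .$$
This is false, since $\kappa\ge12$.
\end{pf}

\begin{remark}\rm
For $G_2^{(1)}$ we have $\kappa=6$, and the last inequality is an equality. The nonzero weights of the seven-dimensional module form a regular hexagon. The short roots are its radii, and the long roots are the sides of its inscribed equilateral triangles. This is why $G_2^{(1)}$ escapes the obstruction.
\end{remark}

\begin{remark}\rm
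By Theorem \ref{thm:main}, no flow of the six hierarchies, other than a translation, is mapped to a combination of KP flows by a nonconstant differential substitution with values in $\cA$. The theorem does not address matrix Lax pairs, pairs in which $Q$ is pseudodifferential or $L$ is not monic, or coefficients singular at $q=0$. For the four untwisted algebras, Theorem \ref{thm:currents} supplies the construction that replaces the scalar one.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions, arXiv:1610.07534.
\bibitem{C} P. Casati, A new construction of the Drinfeld--Sokolov hierarchies, arXiv:1312.1066.
\bibitem{CDO} P. Casati, A. Della Vedova, G. Ortenzi, The soliton equations associated with the affine Kac--Moody Lie algebra $G_2^{(1)}$, arXiv:nlin/0610034.
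\bibitem{CP} P. Casati, M. Pedroni, Drinfeld--Sokolov reduction on a simple Lie algebra from the bihamiltonian point of view, Lett. Math. Phys. 25 (1992), 89--101.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations: Euclidean Lie algebras and reduction of the KP hierarchy, Publ. RIMS 18 (1982), 1077--1110.
\bibitem{DKV1} A. De Sole, V. G. Kac, D. Valeri, Classical affine $\mathcal W$-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras, Comm. Math. Phys. 360 (2018), 851--918.
\bibitem{DKV2} A. De Sole, V. G. Kac, D. Valeri, On Lax operators, Jpn. J. Math. 17 (2022), 63--116.
\bibitem{Do} P. Dorey, Root systems and purely elastic S-matrices, Nucl. Phys. B 358 (1991), 654--676.
\bibitem{DS} V. G. Drinfeld, V. V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.
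\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, Frobenius manifolds and central invariants for the Drinfeld--Sokolov bihamiltonian structures, Adv. Math. 219 (2008), 780--837.
\bibitem{FMP} G. Falqui, F. Magri, M. Pedroni, Bihamiltonian geometry, Darboux coverings, and linearization of the KP hierarchy, Comm. Math. Phys. 197 (1998), 303--324.
\bibitem{K} V. G. Kac, Infinite Dimensional Lie Algebras, third edition, Cambridge University Press, 1990.
\bibitem{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.
\bibitem{LWZ} S.-Q. Liu, C.-Z. Wu, Y. Zhang, On the Drinfeld--Sokolov hierarchies of D type, arXiv:0912.5273.
\bibitem{MNW} A. V. Mikhailov, V. Novikov, J. P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
\bibitem{MGK} R. M. Miura, C. S. Gardner, M. D. Kruskal, Korteweg--de Vries equation and generalizations II, J. Math. Phys. 9 (1968), 1204--1209.
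\bibitem{SW} J. A. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998), 410--434.
\bibitem{S} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS Kokyuroku 439 (1981), 30--46.
\bibitem{Sp} T. A. Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974), 159--198.
\bibitem{W} G. Wilson, On two constructions of conservation laws for Lax equations, Quart. J. Math. Oxford 32 (1981), 491--512.
\bibitem{ZSc} V. E. Zakharov, E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.
\bibitem{ZSh} V. E. Zakharov, A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, Funct. Anal. Appl. 13 (1979), 166--174.
\end{thebibliography}

\end{document}
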